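\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\MM}{\mathcal M}
\newcommand{\KK}{\mathcal K}
\newcommand{\kk}{\mathbf k}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Exceptional sets on the matrix Veronese curve]{The dimension of the exceptional sets in the matrix versions of Baker's and Mahler's conjectures}
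\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $m\times m$ matrices $X$ for which $X\oplus X^2\oplus\cdots\oplus X^n$ has multiplicative exponent at least $\omega$ form a set of Hausdorff dimension $m^2-1+2/(1+\omega)$, for all $m,n$ and all $\omega\ge1$. For the ordinary exponent we find the dimension at every exponent when $n<2m$, and asymptotically for all $n$. In particular, the matrix analogue of the Baker--Schmidt conjecture is true for $n\le3$ and false for $n\ge4$, whatever $m\ge2$ is.
\end{abstract}
\maketitle

\section{Introduction}

Sprind\v zuk's solution \cite{Sprindzuk} of Mahler's problem says that for $w>n$, the real numbers $x$ such that $|P(x)|\le H(P)^{-w}$ for infinitely many integer polynomials of degree at most $n$ form a nullset. Baker and Schmidt \cite{BakerSchmidt} asked how large this nullset is. They showed that its Hausdorff dimension is at least $(n+1)/(w+1)$ and conjectured equality, which was established by Bernik \cite{Bernik}. The multiplicative strengthening of Sprind\v zuk's theorem, conjectured by Baker \cite{Baker}, was proven by Kleinbock and Margulis \cite{KM}. The corresponding dimension problem was studied by Yu \cite{Yu}, who treated $n=2$.

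The nullset statements have since been extended to manifolds of matrices \cite{KMW,BKM,ABRdS}. A basic example is the \emph{matrix Veronese curve} $X\mapsto X\oplus X^2\oplus\cdots\oplus X^n$. For it, the analogue of Mahler's conjecture is a theorem of Kleinbock \cite{Kleinbock}, and the analogue of Baker's conjecture, posed by Beresnevich, Kleinbock, and Margulis \cite{BKM}, is a theorem of Das and Simmons \cite{DasSimmons}.

The problem of developing a dimension theory for such manifolds was also raised in \cite[\S7]{BKM}. The closest work known to us is that of Beresnevich, Bernik, and Budarina \cite{BBB} on matrices whose rows vary independently on nondegenerate manifolds. Their divergence theorem is for Hausdorff measures and gives lower bounds for dimensions, but their convergence theorem is for Lebesgue measure. Upper bounds are the difficult half of the subject even for vectors. Quantitative nondivergence can give the exact dimension for exponents near the critical one, as in \cite{BY}, whereas results covering all exponents, such as \cite{Bernik,RCBaker,BadziahinShulga}, have relied on special features of the manifold.

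In this paper we compute the dimension of the exceptional sets in the Das--Simmons theorem for all values of the parameters. We do the same for Kleinbock's theorem when $n<2m$. There the answer is not the one suggested by Bernik's theorem.

\subsection{Exponents of matrices}
Let $\MM_{m,l}$ be the space of real $m\times l$ matrices, and let $\oplus$ denote juxtaposition of matrices side by side. For $Y\in\MM_{m,l}$, the \emph{exponent} $\omega(Y)$ and the \emph{multiplicative exponent} $\omega_\times(Y)$ are the suprema of the numbers $w$ and $\omega$ for which, respectively,
\[
\|Yq-p\|\le\|q\|^{-w}\qquad\text{and}\qquad
\prod_{i=1}^m|(Yq-p)_i|\le\prod_{j=1}^l\max(1,|q_j|)^{-\omega}
\]
can be solved in $p\in\Z^m$ for infinitely many $q\in\Z^l$. Write
\[
\Psi(X)=X\oplus X^2\oplus\cdots\oplus X^n,\qquad
\mathcal W_{m,n}(w)=\{X\in\MM_{m,m}:\omega(\Psi(X))\ge w\}.
\]
The theorems of Kleinbock and of Das--Simmons state that $\omega(\Psi(X))=n$ and $\omega_\times(\Psi(X))=1$ for almost every $X$.

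Our upper bounds do not use any extremality theorem. One lower bound uses the following consequence of \cite[Theorem 2]{BBB}, which can also be read off from \cite[Theorem 2.1]{KMW}.

\begin{theorem}[\cite{KMW,BBB}]\label{thmrows}
Let $1\le\mu<D$. For $j=1,\dots,\mu$ let $f_j$ be an analytic map from an open ball $U_j$ to $\R^D$ with linearly independent coordinate functions. Then for almost every $(u_j)\in\prod U_j$ and every $\eps>0$, we have $\max_j|f_j(u_j)\cdot r|\ge\|r\|^{1-D/\mu-\eps}$ for all but finitely many $r\in\Z^D$.
\end{theorem}

\subsection{Main results}
Throughout, $\dim$ is Hausdorff dimension and $x_+=\max(x,0)$. The case $p_k(t)=t^k$ of our first theorem is the dimension form of the matrix version of Baker's conjecture.

\begin{theorem}\label{thm1}
Let $m,n\ge1$, and let $p_1,\dots,p_n\in\R[t]$ be such that $1,p_1,\dots,p_n$ are linearly independent. Then for every $\omega\ge1$,
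\[
\dim\big\{X\in\MM_{m,m}:\omega_\times\big(p_1(X)\oplus\cdots\oplus p_n(X)\big)\ge\omega\big\}=m^2-1+\frac2{1+\omega}.
\]
\end{theorem}

We turn to the ordinary exponent, and write
\[
N=n+1,\qquad T=w+1.
\]
In the whole space $\MM_{m,mn}$, the set $\{\omega\ge w\}$ has codimension $m-mN/T$. So the matrix analogue of the Baker--Schmidt conjecture is the formula
\begin{equation}\label{naive}
\dim\mathcal W_{m,n}(w)=m^2-m+\frac{mN}{T}\qquad(w\ge n).
\end{equation}
It is true for $m=1$ by Bernik's theorem, and it is classical for $n=1$.

By a \emph{pattern} we mean a possibly empty tuple $\kk=(k_1,\dots,k_\rho)$ of integers $k_j\ge2$ with $|\kk|:=\sum k_j\le n$. Put
\[
g_\kk(\kappa)=\sum_{j=1}^\rho\Big(1-\frac\kappa{k_j}\Big)_++\frac{\kappa\, m(N-|\kk|)}T,
\qquad G_\kk(T)=\min_{\kappa\ge1}g_\kk(\kappa).
\]
The minimum is attained at one of $1,k_1,\dots,k_\rho$, and the empty pattern gives $mN/T$.

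\begin{theorem}\label{thm2}
Let $m\ge2$ and $n<2m$. Then for every $w\ge n$,
\[
\dim\mathcal W_{m,n}(w)=m^2-m+\max_\kk G_\kk(T),
\]
where the maximum is over all patterns.
\end{theorem}

For $n\ge2m$ we do not obtain an exact formula, but we do obtain the behavior for large $w$.

\begin{theorem}\label{thm3}
Let $m\ge2$, $n\ge3$, and $T\ge m\lfloor N^2/4\rfloor$. Then
\[
\frac{m\lfloor N^2/4\rfloor}{T}\le\dim\mathcal W_{m,n}(w)-(m^2-m)\le\frac{m\lfloor N^2/4\rfloor}{T-n},
\]
with equality on the left if $n<2m$.
\end{theorem}

\begin{corollary}[Matrix version of the Baker--Schmidt conjecture]\label{cor}
Let $m\ge2$. Then \eqref{naive} holds for all $w\ge n$ if and only if $n\le3$. If $4\le n<2m$, then it holds exactly when $w\le4m-1$.
\end{corollary}

\begin{example}
The dimension of $\mathcal W_{3,4}(w)$ is $6+15/T$ for $5\le T\le12$, it is $13/2+9/T$ for $12\le T\le18$, and it is $6+18/T$ for $T\ge18$.
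\end{example}

The extra dimension has a simple source. Suppose that an eigenvalue of $X$ is extremely close to a rational number. A factor of multiplicity $k$ then disposes of one of the $m$ conditions at the scale $H^{-T/k}$, rather than $H^{-T}$, and below that scale the eigenvalue is free again. The resulting sets are built from rectangles. That such sets can be larger than sets built from balls is a familiar phenomenon; see \cite{WangWu}.

For the upper bounds we classify approximations by the sizes of their derivatives at the eigenvalues, in the manner of Sprind\v zuk's classification of polynomials by root distances. The main step in the proof of Theorem \ref{thm1} is to count lattice points in a decreasing sequence of convex bodies while the digits of the eigenvalues are revealed. Each time the count fails to drop by the expected factor, the next digits are restricted by a proportionate amount.

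\section{Newton polygons}

Let $R=2^\nu$ be a large parameter. A \emph{cube of scale $t$} is a cube of side $R^{-t}$. Rounding an exponent to a multiple of $1/\nu$ changes the corresponding power of $R$ by a bounded factor, and a bounded list of bounded rounded exponents takes only $\nu^{O(1)}$ values. We use the Hausdorff--Cantelli lemma in the following form. Suppose that for each $\nu$ we are given $\nu^{O(1)}$ sets, each covered by cubes with $\sum(\text{side})^s\ll R^{-\eps}$. Then the set of points covered for infinitely many $\nu$ has dimension at most $s$. Norms of vectors and of polynomials are maximum norms.

For a vector polynomial $Q=\sum t^iQ_i\in\R^m[t]$, write $Q[X]=\sum X^iQ_i$. If $\ell$ is a row vector with $\ell X=\lambda\ell$, then
\[
\ell\,Q[X]=\ell\,Q(\lambda).
\]
Near a matrix with simple spectrum, the eigenvalues $\lambda_1,\dots,\lambda_m$ and the left eigenvectors $\ell_1,\dots,\ell_m$ form analytic coordinates on $\MM_{m,m}$. Here each $\ell_j$ is normalized to have a specified entry equal to $1$, and conjugate eigenvalues get conjugate eigenvectors. A \emph{place} is either one index $j$ with $\lambda_j$ real, in which case $d_j=1$, or a pair of indices with conjugate nonreal eigenvalues, in which case $d_j=2$. Conjugate indices are numbered consecutively and are always given the same data. Unless we say otherwise, sums over $j$ run over indices rather than places.

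\begin{definition}
Fix $V>0$. Let $Q\in\R^m[t]$ have bounded degree and $\|Q\|\asymp H$, and let $\lambda$ lie in a bounded subset of $\C$. Choose numbers $\beta_i\in[0,V]$, each equal to $V$ or to a multiple of $1/\nu$, such that $\min_i\beta_i=0$ and
\[
\|Q^{(i)}(\lambda)\|\ll HR^{-\beta_i},\qquad\text{with $\asymp$ in place of $\ll$ if $\beta_i<V$.}
\]
The \emph{polygon} of $Q$ at $\lambda$ is $\varphi(t)=\min_i(\beta_i+it)$, for $t\ge0$.
\end{definition}

The function $\varphi$ is concave, has nonnegative integer slopes, and vanishes at $0$. It reaches its final value $v=\beta_0$ at some first time $t_*$. By Taylor's formula,
\begin{equation}\label{supbound}
\|Q(z)\|\ll HR^{-\varphi(t)}\qquad\text{when }|z-\lambda|\ll R^{-t}.
\end{equation}
The \emph{excess} and the \emph{extended polygon} are
\[
E(t)=\int_0^t(\varphi'-1)_+,\qquad\chi(t)=t+E(t).
\]
Thus $\chi=\varphi$ on $[0,t_*]$, and $\chi$ has slope $1$ afterwards. It reaches the value $V$ at time $\theta=t_*+V-v$.

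\begin{lemma}\label{lemcover}
Fix $Q$ and $\varphi$. Let $\F=\R$ or $\C$, and let $d=[\F:\R]$. Let $Z$ be the set of pairs $(\lambda,\ell)$ in a fixed bounded subset of $\F\times\F^m$, with $\ell$ normalized as above, such that $Q$ has polygon $\varphi$ at $\lambda$ and $|\ell\,Q(\lambda)|\ll HR^{-V}$.
\begin{itemize}
\item[(i)] If $\tau\ge t_*$, then the part of $Z$ on which $\lambda$ lies in a given cube of scale $\tau$ is covered by $\ll R^{d((m-1)\tau-\min(\tau-t_*,V-v))}$ cubes of scale $\tau$.
\item[(ii)] For every $\tau\ge0$, the set $Z$ is covered by $\ll R^{d(m\tau-\min(\tau,\theta))}$ cubes of scale $\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We may assume that $v<V$. Fix one $\lambda$ that occurs, so that $\|Q(\lambda)\|\asymp HR^{-v}$. For $\lambda'$ in the same cube, Taylor's formula and the inequalities $\beta_i+it_*\ge v$ give $\|Q(\lambda')-Q(\lambda)\|\ll HR^{-v-(\tau-t_*)}$. So every $\ell$ that occurs satisfies $|\ell u|\ll R^{-\min(\tau-t_*,V-v)}$, where $u=Q(\lambda)/\|Q(\lambda)\|$. This confines $\ell$ to a neighborhood, of comparable width, of an affine $\F$-hyperplane.

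(ii) Suppose that $t_*>0$, and let $i\ge1$ be the slope of $\varphi$ just before $t_*$. Then $\beta_i=v-it_*<V$, so some nonzero coordinate $P$ of $Q$ satisfies $|P(\lambda)|\ll R^{-it_*}|P^{(i)}(\lambda)|$. Hence $\lambda$ is within $O(R^{-t_*})$ of a root of $P$. In all cases, then, $\lambda$ is confined to $O(1)$ cubes of scale $t_*$. This proves the claim for $\tau\le t_*$, and together with (i) it proves the claim for $\tau\ge t_*$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

The lower bound is the usual one (cf.\ \cite{BV}). The $(1,1)$ entry of $p_1(X)$ is a nonconstant polynomial in $X$, so it is a submersion on some open set. If this entry has exponent at least $\omega$ as a real number, then vectors $q$ supported on the first coordinate show that $\omega_\times\ge\omega$. Now apply the Jarn\'ik--Besicovitch theorem.

For the upper bound we need a fact from the geometry of numbers. Given a lattice $\Lambda$ and a symmetric convex body $\KK$, let $\#\KK$ be the cardinality of $\KK\cap\Lambda$ and let $W(\KK)$ be its linear span.

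\begin{lemma}\label{lemvolume}
Let $\KK'\subset\KK$ be symmetric convex bodies with $W(\KK')=W(\KK)=W$, and let $L:W\to\R^r$ be linear. Then
\[
\frac{\#\KK'}{\#\KK}\,\vol L(\KK\cap W)\ll\vol L(\KK'\cap W),
\]
with a constant depending only on the dimension.
\end{lemma}

\begin{proof}
We may assume that $L$ is onto. All the successive minima of both bodies in $W$ are at most $1$, so by Minkowski's second theorem $\#\KK'/\#\KK\asymp\vol(\KK'\cap W)/\vol(\KK\cap W)$. The volume of a symmetric convex body is comparable to the volume of its central section by $\ker L$ times the volume of its image modulo $\ker L$. The section of $\KK'$ is contained in that of $\KK$.
\end{proof}

\subsection{Setup}
Each square submatrix of $(p_k'(\lambda_j))_{j,k}$ has a determinant that is a nonzero polynomial in the $\lambda_j$, because $p_1',\dots,p_n'$ are linearly independent. After discarding a proper algebraic subset of $\MM_{m,m}$, which has dimension at most $m^2-1$, we may restrict $X$ to a compact coordinate box on which the spectrum is simple and none of these determinants vanishes.

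We may assume that $\omega>1$. Fix $1<\omega'<\omega$ and $0<c<(\omega'-1)/(\omega'+1)$. It suffices to bound the dimension by $m^2-c$. Let $M$ be a large integer. In this section, additive terms $O(1)$ in exponents of $R$ are independent of $M$, while the constants in $\ll$ and in $\nu^{O(1)}$ may depend on $M$.

If the multiplicative exponent at $X$ is at least $\omega$, then there are vectors $q_0,\dots,q_n\in\Z^m$, with $\Pi=\prod_{k\ge1}\prod_i\max(1,|q_{ki}|)$ arbitrarily large, such that $f=q_0+\sum_kp_k(X)q_k$ satisfies $\|f\|\le1$ and $\prod|f_i|\le\Pi^{-\omega'}$. Choose $\nu$ with $R^M\le\Pi<(2R)^M$. Choose nonnegative rounded exponents $b_{ki}$ and $a_i$ such that
\[
\tfrac12R^{b_{ki}}<\max(1,|q_{ki}|)\le R^{b_{ki}},\qquad|f_i|\le R^{-a_i},
\]
\[
B:=\sum b_{ki}=M+o(1),\qquad A:=\sum a_i=\omega'M+o(1).
\]
For ease of notation assume that $a_1\ge\dots\ge a_m$. Put $b=\max b_{ki}$, $H=R^b$, and $V=b+a_1$.

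Let $e\in R^{-a_1}\Z^m$ be obtained by rounding the entries of $f$ towards zero, and put
\[
Q(t)=q_0-e+\sum_{k=1}^np_k(t)q_k.
\]
Then $\|Q\|\asymp H$ and $|\ell_jQ(\lambda_j)|\ll HR^{-V}$ for every $j$. We regard $Q$ as a linear function of the point $(q_0,\dots,q_n,e)$ of the lattice $\Lambda=\Z^{m(n+1)}\times R^{-a_1}\Z^m$, and extend it linearly to the real span of $\Lambda$. Our point lies in the box $\KK_0$ defined by
\[
\|q_0\|\le CH,\qquad|q_{ki}|\le R^{b_{ki}},\qquad|e_i|\le R^{-a_i},
\]
where $C\ge1$ is a large constant. We have
\begin{equation}\label{initial}
\#\KK_0\ll R^{mb+B+\sum(a_1-a_i)}=R^{mV-(A-B)}.
\end{equation}

The \emph{type} of the solution consists of the $a_i$, the $b_{ki}$, the numbers $\beta_i$ that define the polygon $\varphi_j$ of $Q$ at each $\lambda_j$, and the position of a largest entry of each vector $Q^{(i)}(\lambda_j)$. There are $\nu^{O(1)}$ types. We fix one of them, and from now on ``solution'' means a pair consisting of $X$ and a point of $\Lambda$ that arises as above and has this type. The type determines $v_j$, $E_j$, $\chi_j$, and $\theta_j$.

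\subsection{A weight function}
Let $\chi_{(1)}(t)\le\dots\le\chi_{(m)}(t)$ be the numbers $\chi_j(t)$ in increasing order, and put $E_{(i)}(t)=\chi_{(i)}(t)-t$. Define $t_i$ by $\chi_{(i)}(t_i)=b+a_i$. Then $t_1\ge\dots\ge t_m$ and $t_1=\max_j\theta_j$. Using right derivatives, put
\[
\eta(t)=\sum_{i:\,t<t_i}E_{(i)}'(t).
\]

\begin{lemma}\label{lemweight}
The function $\eta$ is nonincreasing, and $t_1+\int_0^\infty\eta\le A+B+O(1)$.
\end{lemma}

\begin{proof}
Each sum $E_{(1)}+\dots+E_{(i)}$ is a minimum of sums of concave functions, so it is concave. At the times $t_i$, nonnegative terms are removed from $\eta$. This proves the first assertion.

We have $\int\eta=\sum_iE_{(i)}(t_i)$, where $t_1+E_{(1)}(t_1)=b+a_1$ and $E_{(i)}(t_i)\le b+a_i$. Let $\rho$ be the number of indices $j$ with $E_j(\infty)\ge2$. All but $\rho$ of the functions $E_{(i)}$ are bounded by $2$, so
\[
t_1+\int\eta\le A+(\rho+1)b+O(1).
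\]
At each of these $\rho$ indices we have $\beta_1\ge\sup_t(\varphi_j(t)-t)\ge2$, and therefore
\[
\Big\|\sum_kp_k'(\lambda_j)q_k\Big\|\ll HR^{-2}.
\]
Choose $i$ with $\max_k|q_{ki}|\asymp H$. If at most $\rho$ of the numbers $|q_{1i}|,\dots,|q_{ni}|$ exceeded $H/R$, then by inverting a square submatrix of $(p_k'(\lambda_j))$ we would find that all of them are $\ll H/R$. This is false for large $R$. Hence $B\ge(\rho+1)(b-1)$.
\end{proof}

For a \emph{level} $y>0$, let $r(y)=\#\{i:b+a_i\le y\}$. List the indices $j$ in the order in which the functions $\chi_j$ reach $y$, breaking ties by the numbering. A place is \emph{free} at level $y$ if its indices are among the first $r(y)$ in the list, and it is \emph{charged} otherwise. If the first of the places with $v_j>y$ is free, we call it the \emph{leader} at level $y$. If there is no leader, then all places with $v_j>y$ are charged. Hence
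\begin{equation}\label{levels}
r(y)\,\mathbf 1_{\{\text{there is a leader}\}}+\sum_{\substack{\text{charged places}\\v_j>y}}d_j\ \ge\ \#\{j:v_j>y\}.
\end{equation}
A place with $\varphi_j'(t)>0$ is called charged, or the leader, \emph{at time $t$} if it is so at the level $\varphi_j(t)=\chi_j(t)$.

Call an integer $t\ge3$ \emph{regular} if on $[t-2,t+1]$ the functions $\varphi_j$, $\chi_j$ and the constants $b+a_i$ are all affine, and the difference of any two of them vanishes either identically or nowhere. All but $O(1)$ positive integers are regular. If $t$ is regular, then the status of each place, the number $r(\varphi_j)$, and the slope $k_{t,j}$ of $\varphi_j$ are constant on $[t-1,t]$. We record two consequences of the definitions.

First, if $j$ is the leader at a regular time $t$, then
\begin{equation}\label{leader}
\varphi_{j'}(t-1)\le\varphi_j(t-1)\qquad\text{for all }j'.
\end{equation}
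Second, suppose that $j$ is charged at a regular time $t$, and let $y=\chi_j(t)$. Then $\chi_j=\chi_{(i)}$ near $t$ for some $i\le m-r(y)$. For this $i$ we have $y<b+a_i$, that is, $t<t_i$. Therefore
\begin{equation}\label{charged}
k_{t,j}-1\le\eta(t).
\end{equation}

\subsection{Revealing the eigenvalues}
Let $I_j(t)$ be the dyadic interval or square of scale $t$ that contains $\lambda_j$. We call it a \emph{cell}. Put $\tau=\lceil t_1\rceil$. In \emph{round} $t=1,\dots,\tau$ we go through the places in an order depending only on the type, starting with the leader if there is one. At \emph{step} $(t,j)$ we reveal $I_j(t)$ and replace the current body $\KK$, initially $\KK_0$, by
\[
\KK'=\KK\cap\Big\{\sup_{I_j(t)}\|Q\|\le CHR^{-\varphi_j(t)}\Big\}.
\]
The bodies depend only on the type and on the cells revealed so far. By \eqref{supbound}, if $C$ is large then each solution lies in all the bodies attached to its eigenvalues. The \emph{gain} of the step is $\log_R(\#\KK/\#\KK')\ge0$.

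A round $t$ is \emph{good} if $t$ is regular and $W(\KK)$ does not change during the round. Since $W(\KK)$ can only decrease, all but $O(1)$ rounds are good. If the round $t$ is good and the place $j$ is charged at time $t$, we define the \emph{loss} of the step to be
\[
h_{t,j}=(d_jk_{t,j}-\text{gain})_+.
\]
Sums involving $h_{t,j}$ run over these steps only.

\begin{lemma}\label{lemfinal}
The final body contains $\ll R^{\sum_j(V-v_j)-(A-B)+\sum h_{t,j}+O(1)}$ lattice points.
\end{lemma}

\begin{proof}
Suppose that $j$ is the leader in a good round $t$. Put $y=\varphi_j(t-1)$, $k=k_{t,j}$, and $r=r(y)$. Consider the real vectors $(0,\dots,0,e)$ such that $e$ is supported on the last $r$ coordinates and $\|e\|\le HR^{-y}$. They lie in $\KK_0$ by the definition of $r$. By \eqref{leader}, and because the leader is treated first, they lie in the current body $\KK$. They also lie in $W(\KK)$, since $HR^{-y}\ge R^{-a_1}$. Apply Lemma \ref{lemvolume}, taking for $L$ the real parts of the last $r$ entries of $Q(z)$ at a point $z\in I_j(t)$. We get $\#\KK'/\#\KK\ll R^{-rk}$.

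So in good rounds the leader gains $r(y)$ per unit of level, and a charged place gains $d_j$ per unit of level, less its loss. In the other rounds the $\varphi_j$ increase by $O(1)$ in total. Integrating \eqref{levels} over $y$ shows that the total gain is at least $\sum_jv_j-\sum h_{t,j}-O(1)$. Now use \eqref{initial}.
\end{proof}

\begin{lemma}\label{lemloss}
Let $j$ be charged at a regular time $t$, let $k=k_{t,j}$, and let $h>0$. Fix the cells revealed before step $(t,j)$. Consider the solutions with these cells for which round $t$ is good and $h_{t,j}\ge h$. Their cells $I_j(t)$ occupy a proportion $\ll R^{-h/k}$ of $I_j(t-1)$.
\end{lemma}

\begin{proof}
We may assume that $h\le d_jk$. All of these solutions lie in the same body $\KK$. Rescale $I_j(t-1)$ to unit size, with variable $z$. Let $P$ be the coordinate of $Q/(HR^{-\varphi_j(t-1)})$ in which, according to the type, $Q^{(k)}(\lambda_j)$ has a largest entry. For a solution whose eigenvalue is at $z=x$, write $P(z)=\sum c_i(z-x)^i$. Since $\varphi_j$ has slope $k$ throughout $[t-2,t+1]$, we have
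\begin{equation}\label{pure}
|c_k|\asymp1,\qquad|c_i|\ll R^{-(i-k)}\ \ (i>k),\qquad|c_i|\ll R^{-2(k-i)}\ \ (i<k).
\end{equation}
Let $z$ be any point of one of the cells in question. For that cell $\#\KK'/\#\KK\ge R^{h-d_jk}$, and $|P(z)|\ll R^{-k}$ on $\KK'$. Let $L$ be the evaluation of $P$ at $z$, with values in $\R^{d_j}$. Lemma \ref{lemvolume} gives
\begin{equation}\label{smallimage}
\vol L(\KK\cap W(\KK))\ll R^{-h}.
\end{equation}

Suppose that the place is real, and fix one solution, with data $P$ and $x$. Then \eqref{smallimage} gives $|P(z)|\ll R^{-h}$. By \eqref{pure}, $|P(z)|\asymp|z-x|^k$ when $|z-x|\ge1/R$. Since $h\le k$, we get $|z-x|\ll R^{-h/k}$, as required.

Suppose that the place is complex. Choose two solutions, with data $P_1,x_1$ and $P_2,x_2$, such that $\delta=|x_1-x_2|$ is at least half the diameter of the set of all the points $x$. If $\delta\le1/R$, then there are $O(1)$ cells, and their proportion is $\ll R^{-2}\le R^{-h/k}$. Otherwise, every $z$ as above has the form $x_1+(x_2-x_1)\zeta$ with $|\zeta|\ll1$, and \eqref{smallimage} gives
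\[
\big|\im\big(P_1(z)\overline{P_2(z)}\big)\big|\ll R^{-h}.
\]
By \eqref{pure}, the polynomial $\delta^{-2k}\im(P_1\overline{P_2})$ in $\zeta,\bar\zeta$ differs coefficientwise by $O(1/R)$ from
\[
\im\big(\gamma\,\zeta^k\,\overline{(\zeta-1)}{}^{\,k}\big),\qquad\text{where }|\gamma|\asymp1.
\]
This function vanishes to order exactly $k$ at $0$ and $1$. Elsewhere it is the positive function $|\zeta-1|^{2k}$ times the submersion $\im(\gamma(\zeta/(\zeta-1))^k)$, so it vanishes to order at most $1$. By compactness, the relevant range of $\zeta$ is covered by boundedly many discs, on each of which some directional derivative of $\delta^{-2k}\im(P_1\overline{P_2})$ of order at most $k$ is bounded away from zero. The one-variable sublevel estimate, applied on lines, shows that this polynomial is at most $\eps$ in absolute value on a set of $\zeta$ of area $\ll\eps^{1/k}$. So the cells have total area
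\[
\ll\delta^2(\delta^{-2k}R^{-h})^{1/k}=R^{-h/k}.\qedhere
\]
\end{proof}

\subsection{Completion of the proof}
Divide the solutions into $\nu^{O(1)}$ classes according to the set of good rounds and the rounded losses, and fix a class. Put
\[
U(s)=\sum_{t\le s}\sum_j\frac{h_{t,j}}{k_{t,j}}\qquad(s=1,\dots,\tau).
\]
By Lemma \ref{lemloss}, the eigenvalue tuples of the class are covered by $\ll R^{ms-U(s)}$ cubes of scale $s$.

If $U(s)\ge cs+1$ for some $s$, then the matrices of the class are covered by $\ll R^{m^2s-U(s)}$ cubes of scale $s$. For this cover, $\sum(\text{side})^{m^2-c}\ll R^{-1}$.

Otherwise $U(s)<cs+1$ for all $s$. Since $\eta$ is nonincreasing, \eqref{charged} and summation by parts give
\[
\sum h_{t,j}-U(\tau)=\sum(k_{t,j}-1)\frac{h_{t,j}}{k_{t,j}}\le c\int_0^\infty\eta+O(1).
\]
In this case we cover at scale $\tau$. There are $\ll R^{m\tau-U(\tau)}$ cubes for the eigenvalues. For each of them, Lemma \ref{lemfinal} bounds the number of lattice points. For each lattice point there are $\ll R^{m(m-1)\tau-\sum(V-v_j)}$ cubes for the eigenvectors, by Lemma \ref{lemcover}(i) and the inequalities $\tau\ge\theta_j$. Multiplying these bounds and using Lemma \ref{lemweight}, we obtain
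\[
\sum(\text{side})^{m^2-c}\ll R^{\,c(\tau+\int\eta)-(A-B)+O(1)}\le R^{\,c(A+B)-(A-B)+O(1)}.
\]
The last exponent is $-M\big((\omega'-1)-c(\omega'+1)\big)+O(1)$, which is less than $-1$ if $M$ is large. The Hausdorff--Cantelli lemma completes the proof.\qed

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}

In this section $m\ge2$. We identify $(q_0,\dots,q_n)$ with $q=\sum t^kq_k\in\Z^m[t]$. Thus $X\in\mathcal W_{m,n}(w)$ if and only if for every $T'<T$ there are infinitely many such $q$ with $\|q[X]\|\le\|q\|^{1-T'}$.

\subsection{The lower bound}

\begin{proposition}\label{proplower}
If $w\ge n$ and $\kk$ is a pattern with $\rho<m$ parts, then
\[
\dim\mathcal W_{m,n}(w)\ge m^2-m+\min\big(G_\kk(T),\,m-\rho\big).
\]
\end{proposition}

\begin{proof}
Work in a small coordinate box of matrices with simple real spectrum, on which $\ell_j=(\xi_j,\dots,1)$. Put $\mu=m-\rho$, $N'=N-|\kk|$, and $\beta=mN'/\mu>1$. For $j>\rho$, consider the linear form $L_j(r)=\ell_j\,r(\lambda_j)$ on vector polynomials $r$ of degree less than $N'$. These $\mu$ forms are linearly independent, so the body
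\[
\{r:\|r\|\le H,\ |L_j(r)|\le H^{1-\beta}\text{ for }j>\rho\}
\]
has volume $\asymp1$. By Theorem \ref{thmrows}, for almost every $(\lambda_j,\ell_j)_{j>\rho}$ its first minimum is at least $H^{-o(1)}$ as $H\to\infty$. By Minkowski's second theorem, its last minimum is then at most $H^{o(1)}$.

For almost every choice there is also a real $r^0$, annihilated by the $L_j$, such that the first entry of $r^0(\lambda_j)$ is nonzero for each $j>\rho$. If $\rho>0$ we take a suitable constant vector, and if $\rho=0$ we take $r^0(t)=tu-Xu$ with $u$ generic. For $\eps>0$ and large $H$, we can therefore find an integer $r$ with
\[
\|r-H^{1+2\eps}r^0\|\le H^{1+\eps},\qquad|L_j(r)|\le H^{1-\beta+\eps}.
\]
The coefficient of $\xi_j$ in $L_j(r)$ has size $\asymp H^{1+2\eps}$, so all the $L_j(r)$ can be made to vanish by moving $\xi=(\xi_j)_{j>\rho}$ by at most $H^{-\beta}$.

Now fix typical values of the $m^2-m$ coordinates other than $\lambda_1,\dots,\lambda_\rho$ and $\xi$. Let $\mathcal A(H)$ be the set of $\xi$ at which the $L_j$ have a common integer zero $r$ with $0<\|r\|\le H$. Fix $\beta'<\min(\beta,T)$. We have shown that almost every $\xi$ is within $H^{-\beta'}$ of $\mathcal A(H)$ for all large $H$. Consequently, given a cube of side $\delta$ in the $\xi$ coordinates, for all large $H$ its middle half contains an $H^{-\beta'}$-separated subset of $\mathcal A(H)$ with $\asymp(\delta H^{\beta'})^\mu$ points.

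Let $0<\sigma<\min(G_\kk(T),\mu)$. By the definition of $G_\kk$, with $\kappa=T/\tau$, we may choose $\beta'$ so that
\begin{equation}\label{margin}
\mu\beta'+\sum_{j\le\rho}(\tau-T/k_j)_+>\sigma\tau\qquad(\beta'\le\tau\le T).
\end{equation}

We construct a Cantor set, together with a measure on it, in the $m$ coordinates $(\lambda_1,\dots,\lambda_\rho,\xi)$. Suppose that the current generation consists of finitely many nonoverlapping cubes of side $\delta$, each of mass at most $\delta^\sigma$. For each cube and each $j\le\rho$, choose a rational number $a_j/b_j$ in the interior of its $\lambda_j$ side. Let $H$ be very large in terms of all these data. Inside the cube, form the boxes in which $|\lambda_j-a_j/b_j|\le H^{-T/k_j}$ for $j\le\rho$ and $\xi$ is within $H^{-T}$ of a point of the separated set. Pack these boxes with grids of cubes of side $H^{-T}$, and share the mass equally among the new cubes.

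A ball of radius $H^{-\tau}\in[H^{-T},\delta]$ then has mass
\[
\ll\delta^\sigma\big(H^{-\min(\tau,\beta')}/\delta\big)^\mu H^{-\sum(\tau-T/k_j)_+}.
\]
For $\tau\le\beta'$ this is $\ll H^{-\sigma\tau}$, because $\sigma<\mu$. For $\tau\ge\beta'$ the mass is at most $H^{-\sigma\tau}$ by \eqref{margin}, provided that $H$ is large. So the construction can be continued, and the limit set has dimension at least $\sigma$.

On each new cube, the polynomial $q=r\prod_{j\le\rho}(b_jt-a_j)^{k_j}$ is nonzero, has degree at most $n$, and satisfies $\|q\|\ll H$ and $|\ell_jq(\lambda_j)|\ll H^{1-T}$ for every $j$. The constants depend on the rational numbers, which were chosen before $H$. So if $H$ grows fast enough from one generation to the next, the limit set lies in $\mathcal W_{m,n}(w)$. This holds for almost every value of the other $m^2-m$ coordinates, and the slicing inequality \cite[Theorem 7.7]{Mattila} finishes the proof.
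\end{proof}

\subsection{The upper bound}
The bounds to be proven are continuous in $T$. We may therefore decrease $T$ slightly, keeping $T>n$, and bound the dimension of the set of $X$ for which $\|q[X]\|\le\|q\|^{1-T}$ infinitely often. We use polygons with $R=H\asymp\|q\|$ and $V=T$.

The codimension may now exceed $1$, so repeated eigenvalues cannot be ignored. The matrices of a given real Jordan type form a submanifold $\Sigma$. Its codimension is $\sum_\lambda(c_\lambda-1)$, where $\lambda$ runs over the distinct complex eigenvalues and $c_\lambda$ is the dimension of the centralizer of the part of $X$ belonging to $\lambda$. The number $c_\lambda$ equals the algebraic multiplicity of $\lambda$ if $\lambda$ has a single Jordan block, and it is larger otherwise. Let $\lambda_1,\dots,\lambda_g$ be the eigenvalues with a single block. Then $\Sigma$ has codimension at least $m-g$. Conjugating $X$ and moving its eigenvalues shows that $X\mapsto(\lambda_j,\ell_j)_{j\le g}$ is locally a submersion on $\Sigma$.

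We restrict $X$ to a compact coordinate box in $\Sigma$, so that the $\lambda_j$ are uniformly separated. By Lemma \ref{lemcover}(ii), the matrices belonging to a given $q$, with given polygons, are covered by
\begin{equation}\label{onecover}
\ll H^{(m^2-m)\tau+\sum_{j\le g}(\tau-\theta_j)_+}
\end{equation}
cubes of scale $\tau$. It remains to count the polynomials $q$. If $g=0$, then the trivial count $H^{mN}$ and the choice $\tau=T$ give the bound $m^2-m+mN/T$, which is enough for both theorems. So assume that $g\ge1$.

\begin{lemma}\label{lemsep}
Let $P\in\Z[t]$ be nonzero of degree at most $n$, and let $\alpha$ be a root of $P$. Then $\prod_{\alpha'\ne\alpha}\min(1,|\alpha-\alpha'|)\gg\|P\|^{-n}$, where the other roots $\alpha'$ are counted with multiplicity.
\end{lemma}

\begin{proof}
Write $P=P_1^kP_2$, where $P_1$ is the minimal polynomial of $\alpha$ over $\Z$, of degree $e$, and $P_2(\alpha)\ne0$. The discriminant of $P_1$ is a nonzero integer, so the product over the other roots of $P_1$ is $\gg\|P_1\|^{-(e-1)}$. The resultant of $P_1$ and $P_2$ is a nonzero integer, so the product over the roots of $P_2$ is $\gg\|P_1\|^{-(n-ke)}\|P_2\|^{-e}$. The whole product is thus $\gg\|P_1\|^{-(n-k)}\|P_2\|^{-e}$. Now use $\|P_1\|^k\|P_2\|\asymp\|P\|$.
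\end{proof}

Given $X$ and $q$, let $F_0$ be the greatest common divisor of the coordinates of $q$. Choose a linear combination $P$ of these coordinates, with bounded integer coefficients, such that
\begin{itemize}
\item $|P^{(i)}(\lambda_j)|\asymp\|q^{(i)}(\lambda_j)\|$ for all $i$ and $j$;
\item $P/F_0$ has no multiple roots and no root in common with $F_0$.
\end{itemize}
Such a combination exists. Indeed, the first condition excludes coefficient vectors close to boundedly many hyperplanes, and by Bertini's theorem the second excludes a proper algebraic set of bounded degree. Note that $\|P\|\asymp H$.

For each $j$, list the roots $\alpha_{j,0},\alpha_{j,1},\dots$ of $P$ with multiplicity, in order of distance from $\lambda_j$ and with equal roots consecutive. Define $s_{j,i}\in[0,\infty]$ by $H^{-s_{j,i}}=\min(1,|\lambda_j-\alpha_{j,i}|)$, and put $s_{j,i}=0$ for $i\ge\deg P$. Then
\begin{equation}\label{rootsup}
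\sup_{|z-\lambda_j|\le H^{-t}}|P(z)|\asymp H^{1-\sum_i\min(t,s_{j,i})}\qquad(t\ge0).
\end{equation}
Call $j$ \emph{long} if $\alpha_{j,0}$ is a multiple root and $s_{j,0}\ge1$, and in that case let $k_j$ be its multiplicity. Otherwise call $j$ \emph{short} and put $k_j=1$. The numbers $k_j$ with $j$ long form a pattern $\kk$. By Lemma \ref{lemsep}, or trivially if $s_{j,0}<1$,
\begin{equation}\label{tail}
\sum_{i\ge k_j}s_{j,i}\le n+o(1).
\end{equation}
Comparing \eqref{rootsup} with \eqref{supbound} gives $\varphi_j(t)\le k_jt+\sum_{i\ge k_j}s_{j,i}+o(1)$. The same bound follows for $\chi_j$, and so
\begin{equation}\label{theta}
\theta_j\ge\frac1{k_j}\Big(T-\sum_{i\ge k_j}s_{j,i}\Big)-o(1).
\end{equation}

Put $\sigma_{j,i}=\min(1,s_{j,i})$, except that for short $j$ we lower $\sigma_{j,0}$ to $\sigma_{j,1}$. Let $\pi_j=\sigma_{j,1}$ for short $j$ and $\pi_j=0$ for long $j$. Define
\[
x_j=(m-1)\pi_j+m\sum_{i\ge k_j}\sigma_{j,i},\qquad\pi=\sum_j\pi_j,\qquad D=N-\sum_{j,i}\sigma_{j,i}.
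\]
These definitions give the identity
\begin{equation}\label{identity}
\pi+mD=m(N-|\kk|)-\sum_jx_j.
\end{equation}
Divide the pairs $(X,q)$ into $\nu^{O(1)}$ classes according to the polygons, the integers $k_j$, and the rounded values of the $\sigma_{j,i}$.

\begin{lemma}\label{lemcount}
In each class we have $D\ge1-o(1)$, and at most $H^{\pi+\max(mD,(n+2)/4)+o(1)}$ polynomials $q$ occur.
\end{lemma}

\begin{proof}
Cauchy's estimate and \eqref{rootsup}, with $t=\sigma_{j,i}$, give
\begin{equation}\label{box}
\|q^{(i)}(\lambda_j)\|\ll H^{1-\sigma_{j,i}}.
\end{equation}
These bounds persist if $\lambda_j$ is moved by $O(H^{-\sigma_{j,0}})$. By Hermite interpolation, any $N$ or fewer of the forms $S\mapsto S^{(i)}(\lambda_j)$ on scalar polynomials of degree at most $n$ are uniformly independent, provided that at each $j$ the orders $i$ form an initial segment. Since $\|q\|\asymp H$, at most $n$ of the numbers $H^{\sigma_{j,i}}$ exceed a suitable constant. In particular $D\ge1-o(1)$. Moreover, once each $\lambda_j$ is known to within $O(H^{-\sigma_{j,0}})$, every coordinate of $q$ is confined by \eqref{box} to a box with sides $\ll H^{e_1},\dots,H^{e_N}$, where $0\le e_i\le1$ and $\sum e_i=D+o(1)$.

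Let $F$ be the product of the distinct minimal polynomials of the roots $\alpha_{j,0}$ with $j$ long, each raised to its multiplicity in $P$. By the choice of $P$, the polynomial $F$ divides every coordinate of $q$. Fix a rounded $f\in[0,1]$ with $\|F\|\asymp H^f$. Each irreducible factor of $F$ has degree at most $n/2$ and multiplicity at least $2$, so there are at most $H^{f(n+2)/4+o(1)}$ choices for $F$.

Given $F$, there are $O(1)$ choices for the long $\lambda_j$ to within $O(1/H)$, and $\ll H^\pi$ choices for the short $\lambda_j$ to within $H^{-\pi_j}$. Distinct elements of $F\Z[t]$ of degree at most $n$ are at distance $\gg H^f$ from each other. So the box contains $\ll H^{\sum(e_i-f)_+}\le H^{(1-f)D+o(1)}$ of them. The number of $q$ is therefore at most
\[
H^{\pi+f(n+2)/4+(1-f)mD+o(1)}.
\]
Summing over $f$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
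Assume that $n\le2m-1$. We claim that
\begin{equation}\label{paid}
\frac1{k_j}\sum_{i\ge k_j}s_{j,i}\le x_j+o(1).
\end{equation}
This is clear if $s_{j,k_j}\le1$, so suppose that $s_{j,k_j}>1$. If $j$ is long, then $x_j\ge m\ge n/k_j$. If $j$ is short, then $x_j\ge2m-1\ge n$. In both cases \eqref{paid} follows from \eqref{tail}. By \eqref{theta}, we conclude that $\theta_j\ge T/k_j-x_j-o(1)$.

Since $(n+2)/4<m$, Lemma \ref{lemcount} and \eqref{identity} show that a class involves at most $H^{m(N-|\kk|)-\sum x_j+o(1)}$ polynomials. Let $\kappa\ge1$ minimize $g_\kk$, and take $\tau=T/\kappa$ in \eqref{onecover}. The terms $x_j$ cancel, and the class is covered by at most
\[
H^{(m^2-m)\tau+\sum_j(\tau-T/k_j)_++m(N-|\kk|)+o(1)}=H^{\tau(m^2-m+G_\kk(T))+o(1)}
\]
cubes of scale $\tau$. This proves the upper bound.

For the lower bound, by Proposition \ref{proplower} it suffices to find a maximizing pattern with $G_\kk(T)\le m-\rho$. Note that $\rho\le n/2<m$ for every pattern. The empty pattern has the required property, because $T\ge N$. If it is not a maximizer, then a maximizer satisfies $g_\kk(1)>mN/T$, that is,
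\[
\sum_j(1-1/k_j)>m|\kk|/T.
\]
Since $1-1/k\le k/4$ for all $k$, this forces $T>4m$. Using the same inequality again,
\[
G_\kk(T)+\rho\le g_\kk(2)+\rho=\sum_j\Big(2-\frac2{k_j}\Big)+\frac{2m(N-|\kk|)}T\le\frac N2\le m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Write $N_*=\lfloor N^2/4\rfloor$, so that $N_*\ge N$. Let $\kk$ have the single part $k=\lfloor N/2\rfloor$. When $T\ge mN_*$, the function $g_\kk$ is minimized at $\kappa=k$, so $G_\kk(T)=mN_*/T\le1$. Proposition \ref{proplower} gives the lower bound.

For any pattern with largest part $k$, where $k=1$ for the empty pattern, we have $k(N-|\kk|)\le N_*$. Hence $G_\kk(T)\le g_\kk(k)\le mN_*/T$. So for $n<2m$, equality follows from Theorem \ref{thm2}.

For the upper bound in general, fix a class and let $k=\max k_j$. By \eqref{tail} and \eqref{theta}, every $\theta_j$ is at least $\tau-o(1)$, where $\tau=(T-n)/k$. By \eqref{identity}, $k(\pi+mD)\le mN_*$. Also $\pi\le N-|\kk|$, because $D>0$. Therefore
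\[
k\Big(\pi+\frac{n+2}4\Big)\le N_*+\frac{n(n+2)}4\le2N_*\le mN_*.
\]
By Lemma \ref{lemcount} and \eqref{onecover}, the class is covered by $H^{(m^2-m)\tau+mN_*/k+o(1)}$ cubes of scale $\tau$. This gives the upper bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $n\le3$, then $n<2m$ and $k(N-k)\le N$ for every integer $k$. So $G_\kk(T)\le mN/T$ for every pattern, and \eqref{naive} holds. If $n\ge4$, then $\lfloor N^2/4\rfloor>N$, so \eqref{naive} fails for large $w$ by Theorem \ref{thm3}.

Finally, let $4\le n<2m$. We saw in the proof of Theorem \ref{thm2} that the empty pattern is a maximizer when $T\le4m$. When $T>4m$,
\[
G_{(2)}(T)=\min\Big(\frac12+\frac{m(N-2)}T,\ \frac{2m(N-2)}T\Big)>\frac{mN}T.\qedhere
\]
\end{proof}

\section{Concluding remarks and further questions}

\subsection{The range $n\ge2m$}
The hypothesis $n<2m$ enters both halves of the proof of Theorem \ref{thm2}. In the upper bound, its main use is in \eqref{paid}, where it ensures that clusters of distinct roots cost more in the count than they save in the cover. In the lower bound, it ensures that the cap $m-\rho$ in Proposition \ref{proplower} is harmless. This cap appears because $\rho$ eigenvalues are confined to a set of dimension zero. For larger $n$, one could let them be approximated by algebraic numbers of growing height instead. We have not determined the best way to do this.

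\subsection{Open questions}

\begin{question}
What is $\dim\mathcal W_{m,n}(w)$ when $n\ge2m\ge4$?
\end{question}

The lower bound in Theorem \ref{thm1} holds on every analytic manifold of matrices of positive dimension. Our upper bound, however, uses the eigenvalues of a single matrix as separate variables.

\begin{question}
Let $\mathcal N$ be a connected analytic manifold of matrices that is weakly nonplanar in the sense of \cite{BKM}. Is it true that
\[
\dim\{Y\in\mathcal N:\omega_\times(Y)\ge\omega\}=\dim\mathcal N-1+\frac2{1+\omega}
\]
for every $\omega\ge1$? In particular, does this hold for the manifolds of monomials in several matrices studied in \cite{DasSimmons}?
\end{question}

\end{document}
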